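\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{asm}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lq}[1]{\|#1\|_{L^q}}

\title{Sharp Entry-Wise Eigenvector Bounds and Minimax Rates\\ for Topic Models with Short Documents and Weak Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a topic model with $n$ documents of length about $N$, a vocabulary of size $p$, and a signal strength $\beta$ that is small when the topics are nearly linearly dependent. Ke and Wang (2024) gave entry-wise bounds for the empirical singular vectors when $N\ge\log^3n$. They conjectured that the optimal rate for estimating the topics is $\sqrt{p/(nN\beta^2)}$. We prove an entry-wise bound for every $N\ge2$, under a weaker signal condition and with a smaller leading term, and we give a matching lower bound for that term. We then disprove the conjecture and find the minimax rate up to constants. For three or more topics, it is $\sqrt{\frac{p\log p}{nN}(1+\frac1{N\beta})}$ when $nN^2\beta^2\ge Cp$. When $nN^2\beta^2\le cp$, it is the same expression with $1/p$ in place of $\beta$. Two topics obey a different formula, which we also determine.
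\end{abstract}

\section{Introduction}

A topic model \cite{hofmann,blei} describes a corpus through a few distributions over words. Suppose that $n$ documents use a vocabulary of $p$ words. Document $i$ has length $N_i$ and word counts $X_i\in\R^p$. The $X_i$ are independent, with
\begin{equation}\label{model}
X_i\sim\mathrm{Multinomial}(N_i,d_i^0),\qquad d_i^0=Aw_i .
\end{equation}
The columns of $A=[A_1,\dots,A_K]$ and $W=[w_1,\dots,w_n]$ are probability vectors, called the topics and the topic weights. Both matrices are unknown, and $K\ge2$ is fixed.

Two features make $A$ hard to estimate. The average length $N$ may be far below $p$, and the topics may be close to linearly dependent. The second feature is measured by a number $\beta\in(0,1]$, defined in Assumption~\ref{a2}. Ke and Wang \cite{KW} address both features when $N\ge\log^3n$. Their main theorem is a row-by-row bound for the singular vectors of a normalized data matrix. From it they derive the rate $\sqrt{p\log(n)/(nN\beta^2)}$ for the spectral method Topic-SCORE \cite{KeM}. They leave two questions open. What happens for shorter documents? Is $\sqrt{p/(nN\beta^2)}$ the optimal rate, as they conjecture?

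We answer both questions. Theorem~\ref{main} is an entry-wise bound for all $N\ge2$. Its leading term improves on that of \cite{KW} by a factor of at least $\sqrt{\beta+1/N}$, up to constants, and Theorem~\ref{lowxi} gives a matching lower bound. After a simple regularization, no lower bound on word frequencies is needed. Our bound also has a second-order term. Proposition~\ref{counter} shows that this term cannot be dropped, and that the bound of \cite{KW} needs a correction for very weak signals.

Theorems~\ref{mm3} and~\ref{mm2} give the minimax rate for $A$. The conjecture is false: as long as $\beta\ge1/N$ and $nN^2\beta^2\ge Cp$, weak signals cost nothing. For $K\ge3$ the rate has a phase transition at $nN^2\beta^2\asymp p$. We also show that the factor $\sqrt{\log p}$, which separated earlier upper and lower bounds, belongs to the optimal rate.

\subsection{Related Literature}

Provable estimation with anchor words goes back to \cite{AGM}. For strong signals, \cite{KeM,BBW} prove the lower bound $\sqrt{p/(nN)}$ and attain it up to logarithms for long documents. Rare words are handled by thresholding in \cite{TLD}, and a growing $K$ is treated in \cite{FKS}. The papers \cite{HKKV,JO} estimate a low-rank co-occurrence matrix from word pairs, which corresponds to $N=2$, rather than its factor $A$. Degenerate or colliding topics in Dirichlet admixtures are studied in \cite{YW,NH}, where the dependence on a growing vocabulary is not the focus.

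For matrices with independent entries, sharp entry-wise bounds follow from leave-one-out arguments \cite{AFWZ,CLCPC} or from Neumann series \cite{EBW}. The two-part form of our leading term parallels the bounds of \cite{CLCPC}. We combine the two techniques and adapt them to the dependent rows of a multinomial matrix.

\subsection{Organization and Notations}

Section~\ref{s2} contains the eigenvector bounds and Section~\ref{s3} the minimax rates. Section~\ref{s4} explains the main ideas, and Section~\ref{s5} lists what remains open. Full proofs are in the appendices.

We write $\|\cdot\|$ for the Euclidean or operator norm, $B'$ for a transpose, and $e_j$ for the standard basis vectors. The positive constants $c,C$ depend only on $K$ and the constants in the assumptions, and may change between occurrences. Throughout, $\ell=\log(np)$.

\section{Entry-Wise Eigenvector Analysis}\label{s2}

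\subsection{A Normalized Co-occurrence Matrix}

Let $d_i=X_i/N_i$, $D=[d_1,\dots,d_n]$ and $N=n^{-1}\sum_iN_i$. For $\tau\in[0,1/p]$, define
\[
M=\diag\Big(\frac1n\sum_i\frac{N}{N_i}d_i\Big)+\tau I_p,\qquad
S=\frac1n\sum_i\frac{X_iX_i'-\diag(X_i)}{N_i^2}.
\]
Then $\E S=A\Sigma_WA'$, where $\Sigma_W=n^{-1}\sum_i(1-N_i^{-1})w_iw_i'$. Let $\hat\Xi\in\R^{p\times K}$ hold the eigenvectors of $M^{-1/2}SM^{-1/2}$ for its $K$ largest eigenvalues; if $M$ is singular, choose any orthonormal columns. Let $\Xi$ be defined likewise from $\E S$ and $M_0=\E M$.

When $\tau=0$, we have $DD'=nS+(n/N)M$. So $\hat\Xi$ consists of the leading left singular vectors of $M^{-1/2}D$, which are the objects studied in \cite{KW}. A positive $\tau$ is the usual degree regularization from network analysis \cite{QR}.

\subsection{The Entry-Wise Bound}

Let $h_j=\sum_kA_k(j)$ and $H=\diag(h_1,\dots,h_p)$.

\begin{asm}\label{a1}
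$\min_jh_j+\tau\ge c_1/p$.
\end{asm}
\begin{asm}\label{a2}
$\lambda_{\min}(\Sigma_W)\ge c_2$ and $\lambda_{\min}\big(A'(H+\tau I_p)^{-1}A\big)\ge c_2\beta$, where $\beta\in(0,1]$.
\end{asm}
\begin{asm}\label{a3}
$N_i\ge2$ and $c_3N\le N_i\le N/c_3$ for all $i$. Moreover, $p\ell^2\le C_0\,nN\beta\min\{1,N\beta\}$.
\end{asm}

For $\tau=0$ these follow from the assumptions of \cite{KW}. That paper also requires $\min\{p,N\}\ge\log^3n$, polynomial growth of $p$ and $N$, overlap between every two topics, and the stronger signal condition $p\log^2n\le nN\beta^2$.

For $\tau=1/p$, Assumption~\ref{a1} is vacuous. A strong signal survives this regularization, because words with $h_j\le\eta/p$ contribute at most $\eta$ to $A'H^{-1}A$ in operator norm. Define
\[
\Delta=\sqrt{\frac{p\ell}{nN\beta}\Big(1+\frac1{N\beta}\Big)} .
\]

\begin{theorem}[Entry-wise bound]\label{main}
Suppose Assumptions \ref{a1}--\ref{a3} hold. For each $C_1>0$ there is a constant $C_2$ such that, with probability at least $1-(np)^{-C_1}$, some orthogonal matrix $O$ satisfies
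\[
\|e_j'(\hat\Xi-\Xi O')\|\le C_2\Big(\frac{\Delta}{\sqrt p}+\Delta^2\|e_j'\Xi\|\Big)\qquad\text{for all }1\le j\le p .
\]
The constant $C_2$ depends only on $K,c_1,c_2,c_3,C_0,C_1$.
\end{theorem}

The bound stated in \cite[Theorem 1]{KW} is
\begin{equation}\label{old}
C\sqrt{h_jp\log(n)/(nN\beta^2)} .
\end{equation}
In their setting, the ratio of our first term to \eqref{old} is of order $\sqrt{(\beta+1/N)/(ph_j)}$. We therefore gain both for weak signals and for frequent words. Our second term is $o(1)$ times \eqref{old} whenever $\|e_j'\Xi\|\le C\sqrt{h_j}$, and also whenever $\beta\ge N^{-2}$.

\subsection{Sharpness}

For $b>0$, put
\[
\epsilon(b)=\sqrt{\frac{p\log p}{nN}\Big(1+\frac1{Nb}\Big)} .
\]
In all minimax statements, $N_i=N\ge2$, the integers $n,p$ exceed a constant, and $c_1,c_2$ are small enough in terms of $K$.

\begin{theorem}[Lower bound for $\Xi$]\label{lowxi}
Let $1/p\le\beta\le1$ and $\tau=0$. For every estimator $\tilde\Xi$, there is a model satisfying Assumptions \ref{a1}--\ref{a2} under which, with probability at least $1/5$,
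\[
\min_O\max_j\|e_j'(\tilde\Xi-\Xi O')\|\ge c\min\{1,\epsilon(\beta)\}/\sqrt{p\beta}.
\]
\end{theorem}

The quantity $\epsilon(\beta)/\sqrt{p\beta}$ is $\Delta/\sqrt p$ with $\log p$ in place of $\ell$. Hence the first term of Theorem~\ref{main} is optimal, logarithm included, when $\log n=O(\log p)$.

The proof of \eqref{old} uses $\|e_j'\Xi\|\le C\sqrt{h_j}$. This holds for $\beta\asymp1$, but in general one only has $\|e_j'\Xi\|\le C\sqrt{h_j/\beta}$. The difference matters.

\begin{proposition}[The second term is needed]\label{counter}
Let $n$ be large and even, $K=2$, $\tau=0$, $N_i=N=\lceil\log^3n\rceil$, $p=\lfloor(nN/\log^2n)^{1/3}\rfloor$ and $\beta=1/p$. Let $A_1,A_2=\{\mathbf 1_p\pm(e_1-e_2)\}/p$, and let each topic generate half of the documents. With probability at least $c/\log^2n$,
\[
\min_O\max_{j\le2}\|e_j'(\hat\Xi-\Xi O')\|\ge c\Delta^2/\ell\asymp\log^{-5}n .
\]
\end{proposition}

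This model meets every assumption of \cite{KW}, and \eqref{old} is of order $(p\log n)^{-1/2}$. So \eqref{old} does not hold in the full generality stated there. Since $\|e_1'\Xi\|\asymp1$ in this model, our second term is attained up to a factor $\ell$.

\section{Optimal Rates for Topic Modeling}\label{s3}

\subsection{The Rates for Estimating $A$}

Word $j$ is an \emph{anchor} of topic $k$ if $A_k(j)$ is the only nonzero entry in row $j$ of $A$. Let $\Theta(\beta)$ consist of the pairs $(A,W)$ that satisfy Assumption~\ref{a2} with $\tau=1/p$ and in which each topic has an anchor with $h_j\ge c_1/p$. The anchors alone give a signal of order $1/p$, so we take $1/p\le\beta\le1$.

The loss is $\cL(\hat A,A)=\sum_k\|\hat A_k-A_k\|_1$, minimized over permutations of the columns. The minimax rate is
\[
R^*=\inf\Big\{r:\ \inf_{\hat A}\sup_{\Theta(\beta)}\mathbb P\big(\cL(\hat A,A)>r\big)\le1/10\Big\}.
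\]

\begin{theorem}[Three or more topics]\label{mm3}
Let $K\ge3$. Then $c\min\{1,\epsilon(\beta)\}\le R^*\le C\min\{1,\epsilon(1/p)\}$. Moreover,
\[
R^*\asymp\begin{cases}\min\{1,\epsilon(\beta)\},& nN^2\beta^2\ge Cp,\\[2pt] \min\{1,\epsilon(1/p)\},& nN^2\beta^2\le cp.\end{cases}
\]
\end{theorem}

\begin{theorem}[Two topics]\label{mm2}
Let $K=2$ and $\beta_0=\sqrt{p/(nN^2)}$. Then
\[
R^*\asymp\min\bigg\{1,\ \sqrt{\frac{p\log p}{nN}}+\sqrt{\frac{p}{nN^2\max\{\beta,\beta_0\}}}\bigg\}.
\]
\end{theorem}

The models in our lower bounds have all $h_j\asymp1/p$ and all entries of $A'H^{-1}A$ bounded below. Both theorems therefore also hold for the smaller class of \cite{KW}. The upper bounds extend to comparable lengths $N_i$ by discarding words.

\subsection{Connections and Comparisons}

\begin{table}[h]\centering
\begin{tabular}{lccc}\toprule
&Lengths&Signal condition&Upper bound for $A$\\\midrule
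\cite{BBW}&$N\gtrsim p$&$\beta\asymp1$&$\sqrt{p/(nN)}\,\frac{\max_jh_j}{\min_jh_j}$, up to logarithms\\[3pt]
\cite{KW}&$N\ge\log^3n$&$nN\beta^2\ge p\log^2n$&$\sqrt{p\log(n)/(nN\beta^2)}$\\[3pt]
Theorem \ref{mm3}&$N\ge2$&$nN^2\beta^2\ge Cp$&$\epsilon(\beta)$, optimal\\[3pt]
Theorem \ref{mm3}&$N\ge2$&$nN^2\beta^2\le cp$&$\epsilon(1/p)$, optimal\\\bottomrule
\end{tabular}
\end{table}

The regime of \cite{KW} lies above the transition. There, the ratio of $\epsilon(\beta)$ to the conjectured rate is $\sqrt{(\beta^2+\beta/N)\log p}$. This is polynomially small when $\beta$ is, so the conjecture fails for every $K\ge2$, even up to logarithms. For $\beta\asymp1$, our lower bound improves those of \cite{KeM,BBW} by the factor $\sqrt{\log p}$.

The transition can be abrupt. Take $K\ge3$, $N=2$ and $\beta=p^{-1/3}$. Then $R^*\asymp1$ when $n=cp/\beta^2$, whereas $R^*\asymp\sqrt{\beta\log p}$ when $n=Cp/\beta^2$.

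\section{Proof Ideas}\label{s4}

\subsection{Leave-One-Out by Redrawing}

The rows of a multinomial matrix are dependent. For this reason \cite{KW} avoid leave-one-out arguments and rely on a small $\ell^1$ norm for each row of the noise. That route is closed when $nN^2\ll p^2$ and the words have comparable frequencies. Most entries in a row of $S$ are then zero, so the row differs from its mean by a constant fraction of its $\ell^1$ norm.

We restore independence by a coupling. Replace every occurrence of word $j$ by a fresh word conditioned to differ from $j$. The new corpus is independent of the positions of $j$. Conditioning on it sets row $j$ of the noise to zero and changes the rest only slightly.

\subsection{Expanding in the Quadratic Noise}

The part of $S-\E S$ that is linear in the word counts may have norm larger than the weakest eigenvalue. However, it has low rank, and it acts on a weak direction with an extra factor $\sqrt\beta$. We keep it with the signal and expand only in the quadratic noise and in $M-M_0$. Each term of the expansion is controlled by the coupling.

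\subsection{The Minimax Rates}

For the upper bounds, we construct a score vector for each document that is correlated with $w_i$. Its noise variance is of order $1+1/(N\beta)$. Regressing held-out words on these scores estimates $A$ up to a well-conditioned linear map, which the anchors then remove. Below the transition, the scores must be built from just $K$ words, and $\beta$ becomes $1/p$. Regression on estimated weights is also used in \cite{FKS}.

For the lower bounds, we hide an anchor among order $p$ similar words. Finding it is a sparse detection problem \cite{IS}, which produces the factor $\log p$.

\section{Summary and Discussion}\label{s5}

We have extended entry-wise eigenvector analysis to all document lengths and found the minimax rate for $A$. Some questions remain. For $K\ge3$, we locate the transition only up to a constant factor. Our rate-optimal estimator uses $\beta$ and the constants of the class. It runs in polynomial time under Assumption~\ref{a3} (Remark~\ref{poly}), but near the transition it uses exhaustive search. We do not claim that Topic-SCORE itself is optimal for weak signals. Finally, the power of $\ell$ in Assumption~\ref{a3} may not be the best possible.

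\appendix

\section{Preliminary Lemmas}

Assumption~\ref{a3} gives $\Delta^2\ell\le2C_0$. If $\Delta\ge c$, then $p$ is bounded and Theorem~\ref{main} is trivial. We therefore assume that $\Delta$ is as small as needed.

Fix $q=C\ell$ with $C$ large in terms of $C_1$, and write $\Lq Y=(\E\|Y\|^q)^{1/q}$. By Markov's inequality, any $Cp^2$ bounds of the form $\|Y\|\le e\Lq Y$ hold together with probability at least $1-(np)^{-C_1}$.

\paragraph{Bernstein's inequality.} Let $Y_a$ be independent centered $d_1\times d_2$ matrices with $\|Y_a\|\le L$. Put $\sigma^2=\max\{\|\sum\E Y_aY_a'\|,\|\sum\E Y_a'Y_a\|\}$. Integrating \cite[Theorem 1.6]{Tropp} gives, for $q\ge1+\log(d_1+d_2)$,
\begin{equation}\label{bern}
\Lq{\textstyle\sum_aY_a}\le C(\sigma\sqrt q+Lq).
\end{equation}
For vectors, $\sigma^2\le\sum\E\|Y_a\|^2$. For independent scalars in $[0,L]$, it follows that $\Lq{\sum Y_a}\le C(\sum\E Y_a+Lq)$.

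\paragraph{Decoupling.} Put each position $m$ of document $i$ into a set $I_i$, independently with probability $1/2$. For any array,
\[
\sum_i\sum_{m\ne l}\phi_{iml}=4\,\E_I\sum_i\sum_{m\in I_i,\,l\notin I_i}\phi_{iml}.
\]
To bound the $L^q$ norm of the left side, it thus suffices to bound the inner sum for each fixed $I$ (compare \cite[Section 6.1]{Ver}). Decoupling was brought to this problem by \cite{KW}.

\paragraph{The decomposition.} Let $x_{im}$ be the $m$th word of document $i$. Put $\mu_j=M_0(j,j)$, $t_{im}=M_0^{-1/2}e_{x_{im}}$ and $\zeta_{im}=t_{im}-\E t_{im}$. Since $d_i^0(j)\le h_j$ and $n^{-1}\sum_iw_i(k)\ge c_2$,
\[
\mu_j\asymp h_j+\tau\ge c/p,\qquad\sum_j\mu_j\le C,\qquad\|t_{im}\|\le C\sqrt p,\qquad\E t_{im}t_{im}'\preceq CI .
\]
Let $\Gamma=M_0^{-1/2}A\Sigma_W^{1/2}$, so that $c\beta I\preceq\Gamma'\Gamma\preceq CI$. Direct expansion gives
\[
\bar S:=M_0^{-1/2}SM_0^{-1/2}=\Gamma\Gamma'+\Gamma V'+V\Gamma'+E,\qquad M_0^{-1}M=I+F,
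\]
where
\begin{gather*}
V=\sum_{i,m}\frac{N_i-1}{nN_i^2}\zeta_{im}w_i'\Sigma_W^{-1/2},\qquad
E=\sum_i\sum_{m\ne l}\frac{\zeta_{im}\zeta_{il}'}{nN_i^2},\\
F=\sum_{i,m}\frac{N}{nN_i^2}\big(t_{im}t_{im}'-\E t_{im}t_{im}'\big).
\end{gather*}

\paragraph{An envelope.} Define
\[
s_j=\sqrt{\mu_j}+\|e_j'\Xi\|,\qquad\rho(j)=s_j/\sqrt{\mu_j},\qquad\cK=\{y\in\R^p:|y(j)|\le s_j\text{ for all }j\}.
\]
The matrices $\Xi$ and $\Gamma$ have the same column space, and $\|e_j'\Gamma\|\le C\sqrt{\mu_j}$. Hence $\rho(j)\le C/\sqrt\beta$. Also $\sum_js_j^2\le C$, so $\E\rho(x_{im})^2\le C$. Every $y\in\cK$ has $\|y\|\le C$ and $|t_{im}'y|\le\rho(x_{im})$.

The vector $(h_j/\sqrt{\mu_j})_j$ has bounded norm and lies in the span of $\Xi$, so $h_j/\sqrt{\mu_j}\le C\|e_j'\Xi\|$. Treating $h_j\ge1/p$ and $h_j<1/p$ separately gives
\begin{equation}\label{sj}
c/\sqrt p\le s_j\le C(\|e_j'\Xi\|+1/\sqrt p).
\end{equation}

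Let $Z$ have columns $z_i=\sum_m\zeta_{im}$, and define the norm
\[
R(Z)=\max_i\max\Big\{\sup_{y\in\cK}|z_i'y|,\ \|z_i\|/\sqrt{p\beta}\Big\}.
\]
For fixed $I$, let $Z_I$ have columns $z_{I,i}=\sum_{l\notin I_i}\zeta_{il}$. This matrix is a conditional expectation of $Z$. By Jensen's inequality, $L^q$ bounds for $\|Z\|$ and $R(Z)$ pass to $Z_I$ and to its conditional expectations.

\begin{lemma}\label{L1}
We have $\Lq E\le C\beta\Delta$ and
\begin{equation}\label{ZR}
\frac{\sqrt{qN}\,\Lq Z+q\sqrt p\,\Lq{R(Z)}}{nN^2}\le\frac{C\beta\Delta}{\sqrt p}.
\end{equation}
\end{lemma}
\begin{proof}
Decouple $E$, condition on the words outside $I$, and apply \eqref{bern} to the summands $(N/N_i)^2\zeta_{im}z_{I,i}'$. Both variance matrices have norm at most $CNp\|Z_I\|^2$. Each summand has norm at most $C\sqrt p\min\{\|Z_I\|,N\sqrt p\}$. Use the first option if $q\le N$ and the second otherwise. This gives
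\[
nN^2\Lq E\le C\big(\sqrt{qNp}\,\Lq Z+qNp\big).
\]
Next, $cZZ'\preceq nN^2E+\sum_{i,m}(N/N_i)^2\zeta_{im}\zeta_{im}'$. By \eqref{bern}, the last sum has $L^q$ norm at most $C(nN+pq)$. As in \cite{Rud}, we obtain a self-bounding inequality:
\[
\Lq Z^2\le C\big(nN+qNp+\sqrt{qNp}\,\Lq Z\big).
\]
Hence $\Lq Z\le C\sqrt{N(n+pq)}$. Now $\sqrt{p\ell/(nN^2)}\le\beta\Delta$ and $p\ell/(nN)\le\beta\Delta^2$, which give the bounds for $E$ and $Z$.

For each $i$, \eqref{bern} and the deterministic bounds give
\[
\Lq{\textstyle\sum_m\rho(x_{im})}\le C\big(N+\min\{N,q\}/\sqrt\beta\big),\qquad\Lq{z_i}\le C\sqrt{pNq}.
\]
Taking the maximum over $i$ costs a factor $n^{1/q}\le e$. Thus
\[
\Lq{R(Z)}\le C\big(N+\sqrt{Nq/\beta}\big)\le C\sqrt q\,(N+1/\beta).
\]
The corresponding term in \eqref{ZR} is at most $C\beta\Delta^2\sqrt{q/p}$. Finally, $\Delta\sqrt q\le C$.
\end{proof}

\begin{lemma}\label{L2}
Let $\Delta_1=\sqrt{p\ell/(nN\beta)}\le\Delta$. For a deterministic unit vector $v$ and a deterministic $y\in\cK$,
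\[
\Lq{v'Ey}\le C\beta\Delta/\sqrt p,\qquad\Lq{v'Fy}+\Lq{v'V}/\sqrt\beta\le C\Delta_1/\sqrt p .
\]
Moreover, $\Lq F+\Lq V/\sqrt\beta\le C\Delta_1$.
\end{lemma}
\begin{proof}
Decouple $nN^2v'Ey$ and condition on the words outside $I$. The summands $(N/N_i)^2(v'\zeta_{im})(z_{I,i}'y)$ have total variance at most $CN\|Z_I\|^2$ and are bounded by $C\sqrt pR(Z_I)$. Apply \eqref{bern} and \eqref{ZR}.

The summands of $v'Fy$ and $v'V/\sqrt\beta$ have total variance at most $C/(nN\beta)$ and are bounded by $C\sqrt{p/\beta}/(nN)$. So \eqref{bern} gives $C(\Delta_1+\Delta_1^2)/\sqrt p$. For the last claim, take $v=e_j$ and $y=s_je_j$, and use \eqref{sj} and the fact that $F$ is diagonal.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{B}

\subsection{The Leave-One-Out Lemma}

Fix $j$ and put $\pi_i=d_i^0(j)$. Set $\tilde x_{im}=x_{im}$ if $x_{im}\ne j$. Otherwise, draw $\tilde x_{im}$ independently from $d_i^0$ conditioned to differ from $j$; if $\pi_i=1$, use any fixed word other than $j$.

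Let $\cF_j$ be the $\sigma$-field generated by all the $\tilde x_{im}$. The indicators $1\{x_{im}=j\}$ are independent Bernoulli$(\pi_i)$ variables, and they are independent of $\cF_j$. Write $Y^{(j)}=\E[Y\mid\cF_j]$ for any $Y$.

The words remain independent given $\cF_j$. So $E^{(j)}$ is obtained from $E$ by replacing each $\zeta_{im}$ with $\zeta_{im}^{(j)}$. The $j$th coordinate of $\zeta_{im}^{(j)}$ is zero, and
\begin{equation}\label{zero}
e_j'E^{(j)}=0,\qquad e_j'F^{(j)}=0,\qquad e_j'V^{(j)}=0 .
\end{equation}

\begin{lemma}\label{L3}
If $y\in\cK$ is $\cF_j$-measurable, then
\[
\Lq{(E-E^{(j)})y}/\beta+\Lq{(F-F^{(j)})y}+\Lq{V-V^{(j)}}/\sqrt\beta\le C\Delta s_j .
\]
\end{lemma}
\begin{proof}
Consider first $(F-F^{(j)})y$ and the columns of $(V-V^{(j)})/\sqrt\beta$. Each is a sum of terms of the form $1\{x_{im}=j\}-\pi_i$ times an $\cF_j$-measurable vector of norm at most $C\sqrt{p/\beta}/(nN)$. Since $\pi_i\le C\mu_j$, \eqref{bern} gives the bound
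\[
C\sqrt{p/\beta}\,\Big(\sqrt{q\mu_j/(nN)}+q/(nN)\Big)\le C\Delta\sqrt{\mu_j}.
\]

For $E$, let $\tilde t_{im}=M_0^{-1/2}e_{\tilde x_{im}}$ and
\[
\eta_{im}=\zeta_{im}-\zeta_{im}^{(j)}=\big(1\{x_{im}=j\}-\pi_i\big)\big(\mu_j^{-1/2}e_j-\tilde t_{im}\big).
\]
Use the identity $\zeta_{im}\zeta_{il}'-\zeta^{(j)}_{im}\zeta_{il}^{(j)\prime}=\eta_{im}\zeta_{il}'+\zeta_{im}^{(j)}\eta_{il}'$ and decouple both parts. It remains to bound $T_1/(nN^2)$ and $T_2/(nN^2)$, where
\[
T_1=\sum_{i}\sum_{m\in I_i}\frac{N^2}{N_i^2}\,\eta_{im}(z_{I,i}'y),\qquad
T_2=\sum_{i}\sum_{m\in I_i}\frac{N^2}{N_i^2}\,(\eta_{im}'y)z_{I,i}^{(j)} .
\]
Condition on $\cF_j$ and on the words outside $I$. Both sums then have independent centered terms.

The terms of $T_1$ have total variance at most $C\mu_jpN\|Z_I\|^2$ and are bounded by $C\sqrt pR(Z_I)$. By \eqref{bern} and \eqref{ZR}, $\Lq{T_1}\le CnN^2\beta\Delta\sqrt{\mu_j}$.

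The terms of $T_2$ are bounded by $C\beta^{-1/2}\max_i\|z^{(j)}_{I,i}\|\le C\sqrt pR(Z_I^{(j)})$. Their total variance is at most $Cs_j^2Np\|Z_I^{(j)}\|^2+C\mu_jU$, where
\[
U=\sum_i\sum_{m\in I_i}(1-\pi_i)\rho(\tilde x_{im})^2\|z_{I,i}^{(j)}\|^2 .
\]
Given the $\tilde x_{il}$ outside $I$, the terms of $U$ are independent and nonnegative. Since $(1-\pi_i)\E\rho(\tilde x_{im})^2\le C$, their means sum to at most $CNp\|Z_I^{(j)}\|^2$. Each term is at most $CpR(Z_I^{(j)})^2$. Hence
\[
\Lq{U^{1/2}}\le C\big(\sqrt{Np}\,\Lq Z+\sqrt{qp}\,\Lq{R(Z)}\big).
\]
It follows that $\Lq{T_2}\le C\big(s_j\sqrt{qNp}\,\Lq Z+q\sqrt p\,\Lq{R(Z)}\big)$. By \eqref{ZR} and \eqref{sj}, this is at most $CnN^2\beta\Delta s_j$.
\end{proof}

\subsection{Products of Noise Matrices}

We define \emph{monomials} recursively. The columns of $\Xi$ are monomials of order $0$, and the columns of $V/\sqrt\beta$ are monomials of order $1$. If $y$ has order $r$ and $B\in\{E/\beta,F\}$, then $By$ is a monomial of order $r+1$. Let $r_0=2+\lceil\log p\rceil$.

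\begin{lemma}\label{L4}
There is a constant $C_*$ such that, with probability at least $1-(np)^{-C_1}$, every monomial of order $r\le r_0$ lies in $(C_*\Delta)^r\cK$.
\end{lemma}
\begin{proof}
Write $\theta_r=(C_*\Delta)^r$. For each $j$, we give each monomial $y$ of order $r$ an $\cF_j$-measurable proxy $y^{[j]}\in\theta_r\cK$.
\begin{itemize}
\item A column of $\Xi$ is its own proxy.
\item For a column $y$ of $V/\sqrt\beta$, the proxy is the Euclidean projection of $y^{(j)}$ onto $\theta_1\cK$.
\item The proxy of $By$ is the Euclidean projection of $B^{(j)}y^{[j]}$ onto $\theta_{r+1}\cK$.
\end{itemize}
There are at most $Cp$ monomials of order at most $r_0$. By Lemmas \ref{L1}--\ref{L3}, with the required probability, all $j$, $B$ and $y$ satisfy
\[
\|B\|\le C\Delta,\qquad\|(B-B^{(j)})y^{[j]}\|\le C\Delta\theta_rs_j,\qquad\|V-V^{(j)}\|\le C\sqrt\beta\Delta s_j .
\]
Here $C$ does not depend on $C_*$, and we take $C_*=2C$.

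We show by induction that $y\in\theta_r\cK$ and $\|y-y^{[j]}\|\le\theta_rs_j$ for all $j$. This is clear for the columns of $\Xi$. If it holds for $y$, then
\[
\|By-B^{(j)}y^{[j]}\|\le\|B\|\,\|y-y^{[j]}\|+\|(B-B^{(j)})y^{[j]}\|\le\theta_{r+1}s_j .
\]
By \eqref{zero}, the $j$th coordinate of $B^{(j)}y^{[j]}$ is zero, so $|e_j'By|\le\theta_{r+1}s_j$. As this holds for all $j$, we get $By\in\theta_{r+1}\cK$. Projecting onto this convex set cannot increase the distance to $By$, which completes the step. The same argument applies to the columns of $V/\sqrt\beta$.
\end{proof}

\subsection{Completing the Proof}

Work on the event of Lemma~\ref{L4}, together with the bounds of Lemma~\ref{L2} for all $v$ among the $e_j$ and the columns of $\Xi$, and all columns $y$ of $\Xi$. For every $u$,
\begin{equation}\label{quad}
u'\bar Su\ge\tfrac12\|\Gamma'u\|^2-(2\|V\|^2+\|E\|)\|u\|^2\ge\tfrac12\|\Gamma'u\|^2-C\beta\Delta\|u\|^2 .
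\end{equation}
Let $(\hat\lambda,\hat\xi)$ be one of the $K$ leading eigenpairs, and put $u=(I+F)^{-1/2}\hat\xi$. Then $\bar Su=\hat\lambda(I+F)u$. Applying \eqref{quad} on the span of $\Gamma$, the Courant--Fischer theorem gives $\hat\lambda\ge c\beta$. Applying \eqref{quad} to $u$ itself gives $\|\Gamma'u\|^2\le C\hat\lambda$.

Put $P=E/\hat\lambda-F$ and $\gamma=\Gamma'u/\hat\lambda$. The eigenvalue equation becomes
\[
(I-P)u=\Xi b+V\gamma\qquad\text{for some }b\in\R^K .
\]
Here $\|P\|\le C\Delta$ and $\|\gamma\|\le C/\sqrt\beta$, and therefore $\|b\|\le C$. Expand $(I-P)^{-1}$ and $(I+F)^{1/2}$ in power series to get
\begin{equation}\label{exp}
\hat\xi=\Xi b+g_1+g_2,\qquad g_1=(E/\hat\lambda-F/2)\Xi b+V\gamma .
\end{equation}
The vector $g_2$ is a linear combination of monomials of order $r\ge2$. The coefficients of order $r$ have absolute sum at most $C^r$.

By Lemmas \ref{L1} and \ref{L2},
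\[
|g_1(j)|+\|\Xi'g_1\|\le C\Delta/\sqrt p,\qquad\|g_1\|\le C\Delta,\qquad\|g_2\|\le C\Delta^2 .
\]
By Lemma~\ref{L4}, the orders $r\le r_0$ contribute at most $C\Delta^2s_j$ to $|g_2(j)|$. The higher orders contribute at most $\sum_{r>r_0}(C\Delta)^r\le C\Delta^2/p$, by the operator norm bounds. So $|g_2(j)|\le C\Delta^2s_j$.

Collect the $K$ vectors $b$ into a matrix $B_0$. From $\hat\Xi'\hat\Xi=I$ we get $\|B_0'B_0-I\|\le C(\Delta/\sqrt p+\Delta^2)$. The orthogonal polar factor $O'$ of $B_0$ satisfies the same bound for $\|B_0-O'\|$. Substituting into \eqref{exp} and using \eqref{sj} proves the theorem.\qed

\section{Proof of Proposition~\ref{counter}}

Here $M_0=I/p$, $\xi_1=\mathbf 1_p/\sqrt p$, $\xi_2=(e_1-e_2)/\sqrt2$ and
\[
\Gamma\Gamma'=(1-1/N)(\xi_1\xi_1'+2\beta\xi_2\xi_2').
\]
Put $\Delta_0=\Delta/\sqrt\ell\asymp\sqrt{p/(nN^2\beta^2)}$. The quantities $\Delta_1$, $\Delta^2$ and $\Delta/\sqrt p$ are all $o(\Delta_0)$. Work on the event of Appendix~\ref{B}.

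On $\xi_1^\perp$ we have $u'\bar Su\le C\beta\|u\|^2$, so $\hat\lambda_2\le C\beta$. Since $S\mathbf 1_p=(1-1/N)M\mathbf 1_p$, the first eigenvector is $\hat\xi_1=(I+F)^{1/2}\xi_1=\xi_1+o(\Delta_0)$. For $\hat\xi_2$, the vector $b$ in \eqref{exp} therefore has $|b(2)|\to1$. Also $E\xi_1=0$, because $t_{im}'\xi_1=1$. Thus \eqref{exp} and Lemma~\ref{L2} give
\[
\|(I-\Xi\Xi')\hat\xi_2\|\ge c\|E\xi_2\|/\beta-o(\Delta_0).
\]

Let $\Omega_i=\mathrm{Cov}(t_{im})$. Then $\mathrm{tr}\,\Omega_i\asymp p$ and $\xi_2'\Omega_i\xi_2\asymp1$, so
\[
\E\|E\xi_2\|^2=\frac{N-1}{n^2N^3}\sum_i\big(\mathrm{tr}\,\Omega_i\cdot\xi_2'\Omega_i\xi_2+\xi_2'\Omega_i^2\xi_2\big)\ge c\beta^2\Delta_0^2 .
\]
By Lemma~\ref{L1} and the Paley--Zygmund inequality, $\|E\xi_2\|\ge c\beta\Delta_0$ with probability at least $c/\ell^2$. On this event $\|\xi_2'\hat\Xi\|^2\le1-c\Delta_0^2$, while $\|\xi_2'\Xi O'\|=1$ for every $O$. The claim follows because $\xi_2$ is supported on $\{1,2\}$.\qed

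\section{Proofs of the Minimax Upper Bounds}

In this appendix, ``with high probability'' means with probability at least $1-10^{-3}$.

Let $b=1/p$, or let $b=\beta$ with $nN^2\beta^2\ge Cp$. Put $\nu=1+1/(Nb)$ and $\epsilon=\epsilon(b)$. For every $K\ge2$, we construct an estimator with loss at most $C\epsilon$. We may assume that $\epsilon\le c$, so that $nN\ge Cp\log p$. If $b=1/p$ and $N>p$, cut each document into $\lfloor N/p\rfloor$ documents of length $p$. This changes $\epsilon$ by a bounded factor.

Assign the documents independently at random to four groups. By Chebyshev's inequality, with high probability each group has order $n$ documents, and its weights have second moment matrix $\Sigma\succeq cI$. Condition on the assignment, and let $n$, $W$ and $\Sigma$ refer to the group in use.

Let $\hat\mu_j$ be $1/p$ plus the frequency of word $j$ in group 1. By Bernstein's inequality, with high probability $\hat\mu_j\asymp h_j+1/p$ for all $j$. Condition on group 1. Put $\hat M=\diag(\hat\mu_j)$, and redefine $t_{im}=\hat M^{-1/2}e_{x_{im}}$ and $\Gamma=\hat M^{-1/2}A$. Then $\E t_{im}t_{im}'\preceq CI$ and $c\beta I\preceq\Gamma'\Gamma\preceq CI$.

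\subsection{From Scores to Topics}\label{D1}

Hold out the last $\lceil N/3\rceil$ words of each document in group 3. Suppose that, without using them, we find scores $y_i\in\R^K$ for these documents such that
\begin{equation}\label{score}
\max_i\|y_i\|+\frac1n\sum_i\|y_i\|^2\le C\nu,\qquad B=\frac1n\sum_iw_iy_i'\ \text{ has singular values in }[c,C].
\end{equation}
Let $\bar d_i$ be the frequency vector of the held-out words, and put $Y=n^{-1}\sum_i\bar d_iy_i'$. Its conditional mean is $AB$. The entries of row $j$ have variance at most $C\hat\mu_j\nu/(nN)$ and summands bounded by $C\nu/(nN)$. By the Bernstein and Markov inequalities, with high probability
\[
\|e_j'(Y-AB)\|\le C\epsilon\hat\mu_j\ \text{ for all }j,\qquad\sum_j\|e_j'(Y-AB)\|\le C\sqrt{p\nu/(nN)} .
\]

For $J=(j_1,\dots,j_K)$, let $Y_J$ have rows $e_{j_k}'Y/\hat\mu_{j_k}$. Call $J$ \emph{admissible} if $Y_J$ has singular values in $[c,C]$ and, for every $j$, the entries of $e_j'YY_J^{-1}$ are at least $-C\epsilon\hat\mu_j$. A tuple of anchors is admissible, because then $Y_J=\diag(h_{j_k}/\hat\mu_{j_k})B+O(\epsilon)$. Choose any admissible $J$, and let $\hat A$ be $YY_J^{-1}$ with its columns rescaled to sum to one.

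Put $T=BY_J^{-1}$, so that row $j$ of $YY_J^{-1}-AT$ is $O(\epsilon\hat\mu_j)$. The anchor rows show that $T\ge-C\epsilon$ entry-wise. Also $T^{-1}=Y_JB^{-1}\ge-C\epsilon$, because $A\ge0$. Since $T$ is well conditioned, its column sums are of order one. Let $T_1$ be $T$ with its columns rescaled to sum to one. Then
\begin{equation}\label{loss}
\cL(\hat A,A)\le\cL(AT_1,A)+C\sqrt{p\nu/(nN)} .
\end{equation}

Both $T_1$ and $T_1^{-1}$ are within $C\epsilon$ of column-stochastic matrices. Such matrices have determinant at most one in absolute value, so $|\det T_1|\ge1-C\epsilon$. By Hadamard's inequality, every column of $T_1$ has Euclidean norm at least $1-C\epsilon$. A probability vector with this property is within $C\epsilon$ of a basis vector. Hence $T_1$ is within $C\epsilon$ of a permutation matrix, and $\cL(\hat A,A)\le C\epsilon$.

It remains to construct the scores. Let $C_4$ be a large constant.

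\subsection{Scores When $b=1/p$ or $N\beta\le C_4$}\label{D2}

Let $\mathcal N$ be the set of matrices $f=UG$ defined as follows. The matrix $G$ ranges over a $c$-net of $\{G\in\R^{K\times K}:\|G\|\le C/\sqrt b\}$. If $b=\beta$, then $U$ ranges over a $1/2$-net of the operator-norm unit ball in $\R^{p\times K}$. If $b=1/p$, then $U$ ranges over the matrices $[e_{j_1},\dots,e_{j_K}]$.

In both cases some $U$ has $\sigma_K(\Gamma'U)\ge c\sqrt b$. In the first case, take $U$ close to an orthonormal basis of the span of $\Gamma$; in the second, take the anchors. So some $f\in\mathcal N$ satisfies $\|\Sigma^{1/2}\Gamma'f-I\|\le0.01$, where $\Sigma$ refers to group 2.

We have $\log|\mathcal N|\le Cp$ in the first case and $\log|\mathcal N|\le C\log p$ in the second. In both cases, our assumptions make $\nu^2\log|\mathcal N|/n$ as small as needed.

We test the candidates on group 2 with truncated means, in the spirit of \cite{Cat}. Let $\phi$ clip at $\pm\kappa\nu$, where $\kappa$ is a large constant. Take $g=fu$, with $u$ in a $1/20$-net of the unit sphere of $\R^K$. Let $a_i$ and $\tilde a_i$ be the averages of $g't_{im}$ over two disjoint sets of $\lfloor N/2\rfloor$ words. They have mean $\alpha_i=g'\Gamma w_i$ and variance at most $C\nu$. Put
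\[
Q=\frac1n\sum_i\alpha_i^2=\|\Sigma^{1/2}\Gamma'g\|^2,\qquad\hat Q=\frac1n\sum_i\phi(a_i)\phi(\tilde a_i),\qquad\bar Q=\E\hat Q=\frac1n\sum_i(\E\phi(a_i))^2 .
\]
The summands of $\hat Q$ have average variance at most $C(\nu\bar Q+\nu^2)$ and are bounded by $\kappa^2\nu^2$. By Bernstein's inequality and a union bound, with high probability $|\hat Q-\bar Q|\le0.01(1+\bar Q)$ for all such $g$.

If $|\alpha_i|\le\kappa\nu/2$, then
\[
|\E\phi(a_i)-\alpha_i|\le\E(|a_i-\alpha_i|-\kappa\nu/2)_+\le C/\kappa .
\]
Otherwise, monotonicity of $\phi$ gives $|\E\phi(a_i)|\ge\kappa\nu/2-C/\kappa$. Note also that $\max_i\alpha_i^2\le CQ$. So if $Q\le\kappa$, then $|\bar Q^{1/2}-Q^{1/2}|\le0.01$. If $Q>\kappa$, then a constant fraction of the documents have $\alpha_i^2\ge Q/2$, and $\bar Q\ge c\kappa\ge10$.

Choose any $f$ with $\hat Q\in[0.9,1.1]$ for all $u$ in the net. By the above, such an $f$ exists, and every such $f$ makes the singular values of $\Sigma^{1/2}\Gamma'f$ lie in $[1/2,2]$.

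For document $i$ in group 3, let $\bar t_i$ be the average of its first $\lfloor N/2\rfloor$ vectors $t_{im}$. Set $y_i=\phi(f'\bar t_i)$, entry-wise. Then $\E y_i=f'\Gamma w_i+O(1/\kappa)$, and $y_i$ has variance at most $C\nu$. Since $\nu/n$ is small, the Chebyshev and Markov inequalities give \eqref{score} with high probability.

\begin{remark}\label{poly}
Under Assumption~\ref{a3} with $\tau=1/p$ and $np$ large, compute $\hat\Xi$ from group 1. By \eqref{exp} and $\|F\|\le C\Delta$, the single choice $U=\hat\Xi$ has $\sigma_K(\Gamma'U)\ge c\sqrt\beta$. Thus $|\mathcal N|\le p^C$. If $N\beta>C_4$, cut the documents of groups 2 and 3 to length of order $1/\beta$, so that the argument above applies. The estimator then runs in polynomial time for fixed $K$.
\end{remark}

\subsection{Scores When $b=\beta$ and $N\beta>C_4$}\label{D3}

Here we control the noise on a cube, as in \cite{GV}. In group 3, average the $t_{im}$ of each document over each of two disjoint sets of $\lfloor N/3\rfloor$ words that are not held out. This gives independent $p\times n$ matrices $T_r=\Gamma W+Z_r$, $r=1,2$. For $y\in[-1,1]^n$, put
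\[
Q(y)=\|\Gamma Wy\|^2/n^2,\qquad\hat Q(y)=(T_1y)'(T_2y)/n^2 .
\]
We claim that, with high probability and for all such $y$,
\begin{equation}\label{cube}
|\hat Q(y)-Q(y)|\le Q(y)/2+\eta\beta,\qquad\text{where }\ \eta=\frac C{N\beta}+C\sqrt{\frac p{nN^2\beta^2}} .
\end{equation}

Let $\Pi$ project onto the span of $\Gamma$. Each cross term is at most $\sqrt{Q(y)}\,n^{-1}\sum_i\|\Pi Z_re_i\|$. By Markov's inequality, this is at most $C\sqrt{Q(y)/N}$.

For the noise term, it suffices to bound $(Z_1y)'Z_2\tilde y$ over $y,\tilde y\in\{\pm1\}^n$. With high probability, each word $j$ occurs at most $CnN\hat\mu_j$ times. Then $Z_1y$ lies in $\mathcal B=\{u:|u(j)|\le Cn\sqrt{\hat\mu_j}\text{ for all }j\}$ for every $y$. For fixed $u\in\mathcal B$ and $y$, Bernstein's inequality gives, with probability at least $1-2e^{-x}$,
\begin{equation}\label{dag}
|u'Z_ry|\le C\big(\|u\|\sqrt{nx/N}+nx/N\big).
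\end{equation}

Let $\varrho=C'\sqrt{n(n+p)/N}$ with $C'$ large. Apply \eqref{dag} with $r=1$ and $x=C(n+p)$ to all $y\in\{\pm1\}^n$ and to a $\varrho/2$-net of $\{u\in\mathcal B:\|u\|\le\varrho\}$. If $\|Z_1y\|\ge\varrho$, a net point $u$ close to $\varrho Z_1y/\|Z_1y\|$ has $u'Z_1y\ge\varrho^2/2$. This contradicts \eqref{dag}, so $\|Z_1y\|\le\varrho$ for all $y$. Now condition on $Z_1$ and apply \eqref{dag} with $r=2$, $u=Z_1y$ and $x=Cn$. The noise term is at most $Cn^2\big(1/N+\sqrt{p/(nN^2)}\big)$, which proves \eqref{cube}.

Our assumptions make $\eta$ as small as needed. Choose a weight matrix $\tilde W$ with $\tilde W\tilde W'/n\succeq cI$ such that $\hat Q(y)\le\eta\beta$ for all $y\in[-1,1]^n$ with $\tilde Wy=0$. By \eqref{cube}, $W$ is one such matrix. For any choice, each of these $y$ has $Q(y)\le4\eta\beta$, and hence $\|Wy/n\|^2\le C\eta$.

For a unit vector $u$, let $y$ be the residual of $W'u$ after projection onto the row space of $\tilde W$. Its entries are bounded by $C$ and $\tilde Wy=0$. So $\|y\|^2/n=u'Wy/n\le C\sqrt\eta$. Since $\|W'u\|^2/n\ge c$, it follows that $\|\tilde WW'u/n\|\ge c$. Therefore the columns of $\tilde W$ satisfy \eqref{score}. This completes the upper bounds in Theorem~\ref{mm3}.

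\subsection{Two Topics}

We may assume that $nN\ge Cp\log p$. Let $\beta_A=\|\Gamma e_1-\Gamma e_2\|^2\ge c\beta$. By the Cauchy--Schwarz inequality, $\|A_1-A_2\|_1\le\sqrt{2\beta_A}$.

We also have $\Gamma'\Gamma\succeq c\beta_AI$. Indeed, let $u=\alpha_1(1,1)'+\alpha_2(1,-1)'$. Then $2|\alpha_1|=|\mathbf 1_p'Au|\le\sqrt2\|\Gamma u\|$, and consequently $|\alpha_2|\sqrt{\beta_A}\le C\|\Gamma u\|$.

Form $T_1,T_2$ as in Section~\ref{D3} from group 4, now using sets of $\lfloor N/2\rfloor$ words. Put
\[
\hat\beta=n^{-1}\mathrm{tr}\{T_1(I-\mathbf 1_n\mathbf 1_n'/n)T_2'\}.
\]
Its mean is $\beta_A$ times the empirical variance of the $w_i(1)$, so it is of order $\beta_A$. Its variance is at most $C\beta_A/(nN)+C\beta_0^2$. Hence, with high probability,
\[
c\beta_A-C\beta_0\le\hat\beta\le C(\beta_A+\beta_0).
\]

Let $C'$ be large. If $\hat\beta\le C'\beta_0$ or $\epsilon(\hat\beta)\ge c$, estimate both topics by the overall word frequencies. The loss is at most $C\sqrt{\beta_A}+C\sqrt{p/(nN)}$. In the first case, $\max\{\beta,\beta_A\}\le C\beta_0$. In the second, $\sqrt{\beta_A}\le C\epsilon(\beta_A)\sqrt{\beta_A}\le C\sqrt{p\log p/(nN)}$. Either way the loss has the claimed order.

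Otherwise, $\hat\beta\asymp\beta_A\ge c\max\{\beta,\beta_0\}$, and we run Sections \ref{D1}--\ref{D3} with $\hat\beta$ in place of $\beta$. The matrix $T_1$ of Section~\ref{D1} has unit column sums and is within $C\epsilon(\beta_A)$ of a permutation. So $\cL(AT_1,A)\le C\epsilon(\beta_A)\|A_1-A_2\|_1$. With \eqref{loss}, the loss is at most $C\sqrt{p\log p/(nN)}+C\sqrt{p/(nN^2\beta_A)}$. This proves the upper bound in Theorem~\ref{mm2}.\qed

\section{Proofs of the Lower Bounds}

\subsection{The Construction}

Give each word a point $(u_j,v_j)\in\R^{K-2}\times\R$, with $\sum_jv_j=0$. Define the word distributions
\[
\phi_\pm(j)=(1\pm v_j)/p,\qquad\phi_k(j)\propto1+u_j(k)\quad(1\le k\le K-2).
\]
Each $\phi_k$ generates $\lfloor n/K\rfloor$ documents. Every remaining document $i$ uses $\phi_{\sigma_i}$, where the $\sigma_i$ are independent uniform signs.

Let $K\ge3$ and $0<\delta\le1/4$. There are three kinds of words.
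\begin{itemize}
\item \emph{Fixed anchors.} There are $K-2$ words at $P_1=(0,1/2)$, and one word at each $P_{k+1}=(e_k,-1/2)$, $1\le k\le K-2$.
\item \emph{Candidates.} There are $m=\lfloor p/8\rfloor$ pairs of words at $(0,0)$.
\item \emph{Background.} The other words form $m'\asymp p$ pairs. Pair $l$ sits at $(u^{(k)},\pm\theta_l\sqrt\beta/30)$, where $\theta_l\in\{\pm1\}$ and $u^{(k)}=(\mathbf 1+e_k)/(8K)$. The pairs are spread evenly over $k\le K-2$. A leftover word is put at $(u^{(1)},0)$.
\end{itemize}
This is the null model, and we put $P_K=(0,0)$. In alternative $J\le m$, the $J$th candidate pair moves to $(0,\mp\delta)$, and $P_K=(0,-\delta)$.

In each model, all points lie in the simplex with vertices $P_1,\dots,P_K$, and each vertex is occupied. Let $\pi_j$ be the barycentric coordinates of word $j$. For background words they are all bounded below. Set $A_k(j)=\pi_j(k)/\sum_l\pi_l(k)$. Then $h_j\asymp1/p$, every topic has an anchor, and the entries of $A'H^{-1}A$ are bounded below.

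The vector $\pi_j$ is a well-conditioned linear image of $(1,u_j,v_j)$. The points $0,u^{(1)},\dots,u^{(K-2)}$ are affinely independent, and the pairs are symmetric in $v$. Hence $A'H^{-1}A\succeq c\beta I$.

Each of the $K$ distributions $\phi$ is an affine function of $(u_j,v_j)$ that is positive on the simplex. So $\phi=Aw$ with $w(k)=\phi(P_k)\sum_l\pi_l(k)$. These $K$ weight vectors form a well-conditioned matrix. Thus $\Sigma_W\succeq cI$ with probability at least $0.99$ over the signs.

For $K=2$, use one anchor at each of $v=\pm1/2$ and keep the other $v$-coordinates as above. The same properties hold.

\subsection{The Models Cannot Be Distinguished}

\begin{lemma}\label{TV}
The null model and the uniform mixture of the alternatives are within total variation distance $1/2$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\theta_l\equiv1$ and $\delta=c\min\{1,\epsilon(\beta)\}$.
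\item[(ii)] The $\theta_l$ are independent uniform signs, $N\le p$, $nN^2\beta^2\le cp$ and $\delta=c\min\{1,\epsilon(1/p)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The documents drawn from the $\phi_k$ have the same law in all models, so we ignore them. Let $\cG$ be the data with the identities of the candidate words hidden but their positions shown. The joint law of $(\cG,\sigma)$ is the same in all models. Let $c_i\le N$ count the candidate words in document $i$.

Given $(\cG,\sigma)$, the hidden words are independent. They are uniform under the null model. Under alternative $J$ they have density $1+\sigma_ig_J$, where $g_J$ equals $\mp\delta$ on pair $J$ and zero elsewhere. Under the uniform law, $\E g_Jg_{J'}=1\{J=J'\}\delta^2/m$. So the conditional $\chi^2$-divergence of the mixture from the null model is at most $\Psi(\delta^2)/m$, where
\[
\Psi(a)=\E\Big[\exp\Big(\frac am\sum_ic_i\sigma_i\tilde\sigma_i\Big)\,\Big|\,\cG\Big].
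\]
Here $\sigma$ and $\tilde\sigma$ are conditionally independent draws from the posterior. It suffices to show that $\Psi(\delta^2)\le\sqrt p$ with probability at least $0.9$. We will use Hoeffding's bound $\E e^{y\varsigma}\le e^{y\E\varsigma+y^2/2}$ for a random sign $\varsigma$.

(i) Always $\log\Psi(\delta^2)\le nN\delta^2/m$, which suffices if $N\beta\ge1$. Suppose $N\beta<1$. Given $\cG$, the $\sigma_i$ are independent, with means $\hat\sigma_i$. Let $p_\pm$ be the law of a document under $\phi_\pm$ in the null model. Then
\begin{equation}\label{hell}
\E\hat\sigma_i^2=\sum\frac{(p_+-p_-)^2}{2(p_++p_-)}\le\sum(\sqrt{p_+}-\sqrt{p_-})^2\le\frac{CN}p\sum_jv_j^2\le CN\beta .
\end{equation}
With $y=N\delta^2/m\le CN\beta$, we have $\log\Psi(\delta^2)\le\sum_i(y\hat\sigma_i^2+y^2/2)$. By Markov's inequality, this is at most $CnN^2\beta\delta^2/p\le\frac12\log p$ with probability $0.99$.

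(ii) We use a second moment argument of the kind found in \cite{BMVVX}. Let $\cH$ be $\cG$ with the identities of the paired background words also hidden. Let $b_i\le N$ count these words in document $i$.

Given $\cH$, all the $\sigma_i$ and $\theta_l$ are independent, and $\theta$ is uniform. Moreover, $\sigma_i$ has mean zero unless document $i$ contains a fixed anchor. With probability $0.99$, the number $n_A$ of such documents is at most $CnN/p$.

Let $\Lambda$ be the density of the background identities given $\cH$, relative to the uniform law. Let $(\sigma,\theta)$ and $(\tilde\sigma,\tilde\theta)$ be independent given $\cH$, and put $\bar\theta=\sum_l\theta_l\tilde\theta_l/m'$. Bayes' formula gives
\[
\E[\Lambda\Psi(1)\mid\cH]=\E_{\rm unif}[\Lambda^2\Psi(1)]
=\E\Big[\prod_i\Big(1+\frac{\beta\bar\theta\sigma_i\tilde\sigma_i}{900}\Big)^{b_i}e^{c_i\sigma_i\tilde\sigma_i/m}\,\Big|\,\cH\Big].
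\]
Put $y=CN(\beta|\bar\theta|+1/p)$. Averaging over the signs $\sigma_i\tilde\sigma_i$ bounds the right side by $\E e^{n_Ay+ny^2/2}$. When $n_A\le CnN/p$, we have $n_Ay\le Cny^2$. Hence the right side is at most
\[
e^{CnN^2/p^2}\,\E e^{CnN^2\beta^2\bar\theta^2}\le2e^{CnN^2/p^2},
\]
because $\bar\theta$ is sub-Gaussian with variance proxy $1/m'$ and $nN^2\beta^2\le cp$.

Also $\mathbb P(\Lambda\le0.01\mid\cH)\le0.01$. By Markov's inequality, $\Psi(1)\le Ce^{CnN^2/p^2}$ with probability at least $0.97$. Finally, Jensen's inequality gives $\Psi(\delta^2)\le\Psi(1)^{\delta^2}\le Ce^{C\delta^2nN^2/p^2}\le\sqrt p$.
\end{proof}

By Lemma~\ref{TV}, any test between the null model and the alternatives errs with probability at least $1/4-0.01>1/5$ at some parameter in the class.

\subsection{Proofs of Theorems \ref{lowxi} and \ref{mm3}}

For Theorem~\ref{lowxi}, use case (i). In the null model, the two rows of $\Xi$ belonging to any candidate pair are equal. In alternative $J$, the vector $M_0^{-1/2}v$ lies in the span of $\Xi$ and has norm at most $Cp\sqrt\beta$. Its two entries on pair $J$ differ by at least $c\delta\sqrt p$. So the corresponding rows of $\Xi$ differ by at least $c\delta/\sqrt{p\beta}$. An estimator with a sufficiently smaller row-wise error would give a test, by comparing the rows within each pair.

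For Theorem~\ref{mm3}, let $\psi(A)$ be the second largest of the masses that the $K$ topics put on the candidate words. This functional is $1$-Lipschitz for $\cL$, and it is zero in the null model. In an alternative, each unmoved candidate has $\pi_j(1)=\delta/(1/2+\delta)$ and $\pi_j(K)\ge2/3$, so $\psi(A)\ge c\delta$. Hence $R^*\ge c\delta$ in both cases of Lemma~\ref{TV}. If $N>p$, then $\epsilon(1/p)\asymp\epsilon(\beta)$ and case (i) suffices.\qed

\subsection{Proof of the Lower Bound in Theorem~\ref{mm2}}

For the first term, fix half of the signs $\sigma_i$ at each value. Put $m$ candidate pairs at $v=-1/2$, put $2m$ words at $v=1/2$, and put the remaining words at $0$. Alternative $J$ moves pair $J$ to $-1/2\mp\delta$. Define $A$ by barycentric coordinates as before; these models belong to $\Theta(1)$.

Given their positions, the candidate words have density $1+\sigma_ig_J/(1-\sigma_i/2)$ under alternative $J$. So the $\chi^2$-divergence of the mixture is at most $m^{-1}e^{4nN\delta^2/m}$. This is small for $\delta=c\min\{1,\sqrt{p\log p/(nN)}\}$. Again $\psi(A)=0$ in the null model and $\psi(A)\ge c\delta$ in the alternatives. Hence $R^*\ge c\delta$.

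If $n<p$, the second term is at most $\sqrt{\beta_0}\le\sqrt{p/(nN)}$ and we are done. Suppose $n\ge p$, and let $\delta^2=c_4p/(nN^2\max\{\beta,\beta_0\})\le c_4\beta_0$, with $c_4$ small. Use random signs $\sigma_i$, one anchor at each of $\pm1/2$, and background pairs at $\pm(\sqrt\beta/30+\delta)$. For $\omega\in\{\pm1\}^m$, put candidate pair $J$ at $\pm\omega_J\delta$. The topics are $(\mathbf 1_p\pm2v)/p$.

Compare each such model with the one whose candidates are at $0$. Given $\cG$, the Kullback--Leibler divergence is at most
\[
\log(1+\chi^2)=\log\E\Big[\prod_i(1+\delta^2\sigma_i\tilde\sigma_i)^{c_i}\,\Big|\,\cG\Big]\le\sum_i\big(N\delta^2\hat\sigma_i^2+N^2\delta^4/2\big).
\]
As in \eqref{hell}, the expectation of this bound is at most $CnN^2\delta^2(\beta+\delta^2)\le Cc_4p$.

By the Varshamov--Gilbert bound, there are $2^{m/8}$ vectors $\omega$ at pairwise Hamming distance at least $m/8$. Their topic matrices are $c\delta$-separated in $\cL$; if the columns are swapped, the background words provide the separation. Fano's inequality \cite[Chapter 2]{Tsy} now gives $R^*\ge c\delta$.\qed

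\end{document}
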